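\documentclass[a4paper,12pt,leqno]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ph}{\varphi}
\newcommand{\w}{\widetilde}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\codim}{\operatorname{codim}}

\title{A direct bound for the Picard number\\ of Fano 4-folds with $c_X=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Consider a smooth complex Fano $4$-fold $X$ with Picard number $\rho_X$. The curves in a prime divisor $D\subset X$ span a subspace $\N(D,X)$ of the space $\N(X)$ of numerical classes of real one-cycles. The largest codimension of these subspaces,
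$$c_X:=\max_D\,\codim\N(D,X),$$
is now called the Lefschetz defect. Casagrande defined it in \cite{codim}, and proved that if $c_X\geq 3$, then $X$ is a product of surfaces or $\rho_X\leq 6$. For the next value she obtained the following.

\begin{thm}[\cite{num}]\label{old}
A Fano $4$-fold $X$ with $c_X=2$ has $\rho_X\leq 12$. If $\rho_X\geq 7$, there are maps of smooth projective varieties
$$X\longrightarrow X_1\stackrel{h}{\dasharrow}\w{X}_1\longrightarrow Y$$
such that $X_1$ is Fano, $h$ is a birational map which is an isomorphism in codimension $1$, the first map blows up a smooth irreducible surface in the domain of $h$, and the last map is both an elementary contraction and a conic bundle.
\end{thm}

We give a simpler proof, by showing directly that the case $\rho_X\geq 7$ does not occur. Both assertions of Th.~\ref{old} follow.

\begin{thm}\label{main}
A Fano $4$-fold $X$ with $c_X=2$ has $\rho_X\leq 6$.
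\end{thm}

The bound is attained by $S\times S$, where $S$ is the blow-up of $\pr^2$ at two points. Theorem \ref{main} is due to Casagrande and Secci \cite{CS}; what is new here is the proof.

In \cite{num} the bound $12$ is deduced from the main theorem of \cite{eff}, on Fano $4$-folds with an elementary rational contraction of fiber type. That theorem rests on a study of singular weak Fano $3$-folds and of their degrees. The proof in \cite{num} also needs the theory of quasi-elementary contractions \cite{fanos} and of unsplit covering families \cite{unsplit}. In \cite{CS} the bound $6$ is deduced from the structure theorem of \cite{codimtwo}, recently refined in \cite{defecttwo}, together with a long classification of Fano $4$-folds with a rational fibration onto a $3$-fold. We use none of these results. Besides standard facts on extremal contractions and rational curves, we need only the existence of one $\pr^1$-bundle in $X$ (Prop.~\ref{start}), which is also the starting point of the earlier proofs.

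The main idea is to keep using the divisor $D$ with $\codim\N(D,X)=2$ after a conic bundle over a $3$-fold $Y$ has been reached. The flips leading to the conic bundle mark finitely many curves in $Y$. If $\rho_X\geq 7$, a dimension count and Mori's list of contractions of $Y$ give curves of anticanonical degree $2$ joining two marked curves. The presence of $D$ forces the conic bundle to be a product over them (Lemma \ref{conic}$(c)$), and this quickly gives a contradiction. With conic bundles excluded, $\pr^1$-bundles come in disjoint pairs (Lemma \ref{pair}), and a configuration of five of them is impossible.

Several ingredients are borrowed, although we prove what we need of them. The final configuration and its division into two cases come from \cite{num}. Lemmas \ref{bundle} and \ref{flips} are variants of remarks in \cite{eff,num}. Running a Mori program for $-D$ is the method of \cite{codim}, and flips away from $D$ appear in \cite[Prop.~3.3]{CD}. Studying $Y$ through ruled surfaces and extremal rays goes back to \cite{wisn} and \cite{eff}.

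\subsection*{Notation and terminology}

We write $\Nu(X)$ for the dual of $\N(X)$, and $\NE(X)$ for the cone of effective curves. The notation $\N(Z,X)$ is used for any closed subset $Z$. The \emph{degree} of a curve $C$ in a smooth projective variety $V$ is $\deg C:=-K_V\cdot C$.

For a prime divisor $D\subset X$, let $\Ann(D)\subset\Nu(X)$ be the space of classes which are numerically trivial on $D$. It has dimension $\codim\N(D,X)$, and contains the class of every divisor disjoint from $D$.

An \emph{exceptional bundle} is a smooth prime divisor $E\subset X$ which is a $\pr^1$-bundle, with fiber $f$, such that $E\cdot f=-1$; then $\deg f=1$. \emph{We call $E$ transverse to a prime divisor $D$ if $D\cdot f>0$ and $[f]\notin\N(D,X)$.}

\begin{proposition}[\cite{codim}, Prop.~2.5]\label{start}
If $D$ is a prime divisor in a Fano manifold and $\dim\Ann(D)\geq 2$, then some exceptional bundle is transverse to $D$.
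\end{proposition}

\begin{remark}\label{contr}
Let $\ph\colon V\to Y$ be the contraction of a $K$-negative extremal ray $R$ of a smooth projective variety.
\begin{enumerate}[$(a)$]
\item Over the open set where the fibers have dimension $\leq 1$, $Y$ is smooth, and $\ph$ is a conic bundle or the blow-up of a smooth (possibly empty) subvariety of codimension $2$ (\cite[Th.~1.2]{wisn}, \cite[Th.~4.1]{AW}).
\item If $\dim V=4$ and $\ph$ is small, then $\Exc(\ph)$ is a disjoint union of planes with normal bundle $\mathcal{O}(-1)^{\oplus 2}$, whose lines have degree $1$. The flip blows up these planes and blows down the exceptional divisors to smooth rational curves with normal bundle $\mathcal{O}(-1)^{\oplus 3}$ \cite{kawamata}. It lowers $b_4$, so sequences of such flips terminate.
\item If $\dim V=3$ and $\rho_V\geq 3$, there are three possibilities \cite[Th.~3.3 and 3.5]{mori}: a prime divisor $P$ with $P\cdot R\leq 0$ is covered by rational curves of degree $1$ in $R$; or $\ph$ is the blow-up of a smooth point; or $\ph$ is a smooth $\pr^1$-fibration over a smooth surface.
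\end{enumerate}
\end{remark}

\begin{remark}\label{family}
A rational curve $c$ of degree $1$ in a Fano $4$-fold $X$ moves in a proper irreducible family of such curves, of dimension $\geq 2$ \cite[II.1, II.2]{kollar}. Let $G$ be the locus of any proper irreducible family of deformations of $c$. If a closed subset $Z$ meets all its members, then
$$\N(G,X)\subseteq\R[c]+\N(Z,X).$$
Indeed each curve in $G$ comes from a ruled surface swept out by members of the family, and $\N$ of a ruled surface is spanned by a fiber and any horizontal curve.
\end{remark}

\subsection*{Preliminary results}

\emph{From now on $X$ is a Fano $4$-fold with $c_X=2$ and $\rho_X\geq 7$.} Thus every prime divisor $G\subset X$ satisfies
\begin{equation}\label{five}
\dim\Ann(G)\leq 2\quad\text{and}\quad\dim\N(G,X)\geq 5.
\end{equation}

\begin{lemma}\label{bundle}
Let $E$ be an exceptional bundle with fiber $f$, transverse to $D$.
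\begin{enumerate}[$(a)$]
\item A class in $\Ann(D)$ which vanishes on $f$ belongs to $\Ann(E)$.
\item If $D$ is an exceptional bundle with fiber $g$, then $E\cdot g>0$.
\item The only $E$-negative extremal ray is $\R_{\geq 0}[f]$. Hence $-K_X+E$ is nef and vanishes on $\NE(X)$ only along this ray. Its contraction is the blow-up of a smooth surface in a smooth Fano $4$-fold.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(a)$ follows from Rem.~\ref{family} with $Z=D$. If $(b)$ fails, then $E\cdot g=0$, so the components of $D\cap E$ are ruled surfaces with fiber $g$. One of them meets every fiber of $E$. Thus $\dim\N(E,X)\leq 3$, against \eqref{five}.

For $(c)$, let $R$ be an $E$-negative extremal ray, which exists because $E\cdot f<0$. Suppose that $[f]\notin R$. If $R$ is small, a plane in its locus lies in $E$ and dominates the base of $E$, so $\dim\N(E,X)\leq 2$. Otherwise the locus of $R$ is $E$. The ruled surface $T\subset E$ over an ample curve of the base meets every curve in $R$. So $E$ and $T$ have the same image under the contraction of $R$, and $\dim\N(E,X)\leq 3$. Both cases contradict \eqref{five}.

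Hence $R=\R_{\geq 0}[f]$. The divisor $D$ meets every curve in $R$ and contains none, so the fibers of the contraction have dimension $\leq 1$, and Rem.~\ref{contr}$(a)$ applies. The anticanonical class of the target pulls back to $-K_X+E$, so it is ample.
\end{proof}

For the rest of this section fix a prime divisor $D$ with $\dim\Ann(D)=2$, and an exceptional bundle $E$ transverse to $D$, with fiber $f$. Let $X\to X_1$ contract $E$ to a surface $A$. The image $D_1$ of $D$ contains $A$. We identify $\Nu(X_1)$ with $f^{\perp}\subset\Nu(X)$, and choose $L$ such that
$$\Ann(D)\cap f^{\perp}=\R L.$$
Thus $L$ spans the space of classes on $X_1$ which are trivial on $D_1$.

A \emph{model} is a smooth $4$-fold $W$ obtained from $X_1$ by a sequence of $K$-negative flips. Since $X_1$ is a Mori dream space, $\NE(W)$ is closed and polyhedral \cite{BCHM,hukeel}. We identify $\Nu(W)$ with $\Nu(X_1)$, and denote strict transforms by subscripts, as in $D_W$ or $C_X$.

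\begin{lemma}\label{flips}
Let $W$ be a model. Then $X_1\dasharrow W$ factors as the blow-up $p$ of pairwise disjoint planes $\Lambda_1,\dotsc,\Lambda_r$, disjoint from $A$, followed by the blow-down $q$ of the exceptional divisors $Q_i$ to curves $\ell_i$ of degree $-1$. All other curves in $W$ have positive degree. Set $\Theta:=A\cup\ell_1\cup\cdots\cup\ell_r\subset W$. Then
\begin{gather}
p^*M=q^*M+\sum\nolimits_i(M\cdot\ell_i)\,Q_i\quad\text{for every }M\in\Nu(W),\label{pull}\\
\deg C\geq 1+\#(C\cap\Theta)\quad\text{for every irreducible curve }C\not\subset\Theta.\label{deg}
\end{gather}
If $D_W\cdot\ell_i<0$ for all $i$, then $L$ is trivial on $D_W$ and on every $\ell_i$.
\end{lemma}

\begin{proof}
Assume that $W$ has such a factorization. We get \eqref{pull} by intersecting with the fibers of $p$. Taking $M=-K_W$ and then blowing up $A$, we see that each point of $C\cap\Theta$ lowers the degree of the transform by at least one. As $\deg C_X\geq 1$, this gives \eqref{deg}. Curves in $A$ have positive degree because $X_1$ is Fano.

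A plane in the locus of a further flip is different from $A$, since $\rho_A\geq 4$ by \eqref{five} applied to $E$. By \eqref{deg} applied to its lines, it is disjoint from $\Theta$. This proves the factorization by induction.

Finally, the lines in $\Lambda_i$ have class $-[\ell_i]$ by \eqref{pull}. If $D_W\cdot\ell_i<0$, then $D_1$ contains a curve of $\Lambda_i$, so $L\cdot\ell_i=0$. If this holds for all $i$, then $p^*L=q^*L$, and $L$ is trivial on $D_W$.
\end{proof}

Given a conic bundle $W\to Y$ and a rational curve $\gamma\subset Y$, let $W_\gamma\to\pr^1$ be the pull-back to the normalization of $\gamma$. We call $\gamma$ \emph{trivial} if $W_\gamma\cong\pr^1\times\pr^1$.

\begin{lemma}\label{conic}
Let $W$ be a model with $D_W\cdot\ell_i<0$ for all $i$, and let $\ph\colon W\to Y$ be the contraction of a $D_W$-positive extremal ray of fiber type. Then $\ph$ is a conic bundle over a smooth $3$-fold. Its discriminant $\Delta$, the divisor $B:=\ph(A)$, and the curves $\Gamma_i:=\ph(\ell_i)$ are pairwise disjoint. Moreover:
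\begin{enumerate}[$(a)$]
\item $D_W\cap\ph^{-1}(\Gamma_i)=\ell_i$, and $W_{\Gamma_i}\cong\F_e$ with $e=1+\deg\Gamma_i\geq 1$.
\item Let $\gamma\not\subset\Delta$ be a rational curve different from the $\Gamma_i$. Then $\deg\gamma\geq 1$, and $\deg\gamma>e$ if $W_\gamma\cong\F_e$. If $\gamma$ meets $\ph(\Theta)$ and is not contained in it, then $\deg\gamma\geq 2$.
\item A rational curve of degree $2$ which meets $B$ and two of the $\Gamma_i$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
The non-zero class $L$ is trivial on $D_W$, which dominates $Y$, so $L$ is not a pull-back from $Y$. Hence $\ph$ is finite on $D_W$. Its fibers therefore have dimension $1$, and it is a conic bundle over a smooth base. Let $h$ be a general fiber, and set $n:=D_W\cdot h>0$. We have $L\cdot h\neq 0$.

Since $\Theta\subset D_W$, no component of a fiber lies in $\Theta$. By \eqref{deg}, a fiber meeting $\Theta$ is smooth and meets it in a single point. So $\ph$ is injective on $\Theta$, and $\Delta,B,\Gamma_1,\dotsc,\Gamma_r$ are pairwise disjoint.

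\smallskip

$(a)$ The classes of curves in $\ph^{-1}(\Gamma_i)$ are combinations of $[\ell_i]$ and $[h]$. An $L$-trivial curve is then proportional to $\ell_i$, and has negative degree. Therefore
\begin{equation}\label{only}
\text{$\ell_i$ is the only $L$-trivial curve in $\ph^{-1}(\Gamma_i)$.}
\end{equation}
It follows that $D_W$ pulls back to $n\ell_i$ on the ruled surface $W_{\Gamma_i}$. As $D_W\cdot\ell_i<0$, the section $\ell_i$ has self-intersection $-e<0$. Then $-1=\deg\ell_i=\deg\Gamma_i-e$, and also
\begin{equation}\label{mult}
D_W\cdot\ell_i=-ne\leq -n.
\end{equation}

$(b)$ Let $T$ be the minimal resolution of the normalization of $W_\gamma$. The relative dualizing sheaf of $W_\gamma\to\pr^1$ is the pull-back of $K_W-\ph^*K_Y$. On $T$ it becomes $K_{T/\pr^1}+V$, with $V$ effective and contained in fibers. So for a section $c\subset T$, with degree computed in $W$,
$$\deg c=\deg\gamma+c^2-V\cdot c.$$
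Choose $c$ with minimal self-intersection, so that $c^2\leq 0$. Since $\deg c\geq 1$, we get the first two assertions. If $\deg c=\deg\gamma$, then $T\cong\F_0$ and $V=0$, so $W_\gamma$ is normal and equal to $T$. Thus
\begin{equation}\label{strict}
\deg c<\deg\gamma\quad\text{unless $\gamma$ is trivial.}
\end{equation}
In particular, if $\deg\gamma=1$, then $\ph^{-1}(\gamma)$ is covered by sections of degree $1$. The last assertion now follows from \eqref{deg}.

\smallskip

$(c)$ We first identify a second element of $\Ann(D)$. Take a non-zero $\beta\in\Ann(D)$ with $\beta\cdot h_X=0$, and write $\beta=\ph^*\alpha+tE$ with $\alpha\in\Nu(Y)$. Let $\eta\subset Y$ be a general complete intersection of very ample divisors. It avoids the $\Gamma_i$, and the surface $F\subset X$ over it satisfies
$$0=\beta\cdot D\cdot F=n(\alpha\cdot\eta)+t(D\cdot f)(B\cdot\eta).$$
Such curves $\eta$ span $\N(Y)$, so $n\alpha=-t(D\cdot f)[B]$. Hence $t\neq 0$, and we can rescale $\beta$ so that $\alpha=[B]$. As $B\cdot\Gamma_i=0$, \eqref{pull} gives
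\begin{equation}\label{beta}
\beta\cdot C_X=B\cdot\ph_*C\quad\text{for every irreducible curve $C\not\subset\Theta$ disjoint from $A$.}
\end{equation}

Now let $\gamma$ be a rational curve of degree $2$ meeting $B$, $\Gamma_1$, and $\Gamma_2$. It lies neither in $\Delta$ nor in $\ph(\Theta)$. Suppose that it is not trivial, and take $c\subset T$ as in $(b)$. By \eqref{strict} we have $\deg c=1$, hence $c^2\geq -1$. By \eqref{deg} the curve $c$ is disjoint from $\Theta$, so we may regard it as a curve in $X$. We have $\beta\cdot c=B\cdot\gamma>0$, and in particular $[c]\notin\N(D,X)$.

We claim that $D\cdot c=0$. Otherwise $D\cdot c>0$. Let $G$ be the locus of a family of dimension $\geq 2$ containing $c$, as in Rem.~\ref{family}. If $G$ were a surface, it would be covered by members through one point. Then $\N(G,X)=\R[c]$, which is impossible because $G\cap D$ contains a curve. So $\dim G\geq 3$, and $G_W\cap\ph^{-1}(\Gamma_1)$ contains an irreducible curve $C$ through a point of $c$. In particular $C\neq\ell_1$. We have $[C_X]\in\R[c]+\N(D,X)$ by Rem.~\ref{family}, and $\beta\cdot C_X=0$ by \eqref{beta}. Hence $[C_X]\in\N(D,X)$ and $L\cdot C=L\cdot C_X=0$. This contradicts \eqref{only} and proves the claim.

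Choose points $x_1,x_2\in T$ lying over $\ell_1,\ell_2$. They belong to different smooth fibers. Riemann--Roch gives $h^0(T,c+h)\geq c^2+4\geq 3$, so some member of $|c+h|$ contains both points. Its image in $W$ is a cycle of degree $3$, and by \eqref{deg} a component through $x_i$ has degree $\geq 2$. So a single component $c'$ contains both points. By \eqref{deg} again, $c'$ has degree $3$ and is disjoint from $A$. Thus $c'\equiv c+h$ in $W$, and \eqref{pull} and \eqref{mult} give
$$D\cdot c'_X\leq D_W\cdot(c+h)-2n=-n<0.$$
So $c'_X\subset D$, while $\beta\cdot c'_X=B\cdot\gamma>0$. This contradicts $\beta\in\Ann(D)$.
\end{proof}

\begin{proposition}\label{noconic}
A contraction $\ph\colon W\to Y$ as in Lemma \ref{conic} does not exist.
\end{proposition}

\begin{proof}
Let $P\subset Y$ be a prime divisor, and $G$ a component of $\ph^{-1}(P)$. If $\alpha\in\Nu(Y)$ is trivial on $P$ and on every $\Gamma_i$ meeting $P$, then $\ph^*\alpha\in\Ann(G_X)$ by \eqref{pull}. Since $\rho_Y=\rho_X-2\geq 5$, \eqref{five} yields
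\begin{equation}\label{count}
\dim\Bigl(\N(P,Y)+\sum_{\Gamma_i\cap P\neq\emptyset}\R[\Gamma_i]\Bigr)\geq 3.
\end{equation}

Every extremal ray of $W$ is $K$-negative or contains some $\ell_i$. So the cone $\NE(Y)=\ph_*\NE(W)$ is spanned by finitely many rational curves. Choose an extremal ray $R$ of $Y$ with $B\cdot R>0$. Its curves meet $B$, so $R$ is $K$-negative by Lemma \ref{conic}$(b)$. The same lemma shows that its rational curves of degree $1$ lie in $B$. This excludes the first possibility in Rem.~\ref{contr}$(c)$.

\smallskip

\emph{Suppose that $R$ contracts a plane $P$ to a smooth point.} The lines in $P$ have degree $2$. Every curve in $P$ meets $B$, so $P\cap\Delta=\emptyset$ and $P$ contains no $\Gamma_i$. By \eqref{count}, $P$ meets at least two of these curves, say $\Gamma_1$ and $\Gamma_2$. A line $\gamma\subset P$ joining them is trivial by Lemma \ref{conic}$(c)$.

A smooth $\pr^1$-fibration over a smooth projective rational variety is a $\pr^1$-bundle, because the Brauer group vanishes. So $\ph^{-1}(P)=\pr(\mathcal{E})$, and $c_1(\mathcal{E})$ is even because $\gamma$ is trivial. Over any line we get a surface $\F_e$ with $e$ even, and $e<2$ by Lemma \ref{conic}$(b)$. Thus a twist of $\mathcal{E}$ is trivial on all lines, hence trivial \cite[Ch.~I, Th.~3.2.1]{OSS}, and $\ph^{-1}(P)\cong\pr^2\times\pr^1$.

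Let $\Pi$ be a component of $D_W\cap\ph^{-1}(P)$. Its curves are $L$-trivial, so they do not span $\N(\pr^2\times\pr^1)$. This forces $\Pi=\pr^2\times\{pt\}$. The line of $\Pi$ over $\gamma$ has degree $2$, and it meets both $\ell_1$ and $\ell_2$ by Lemma \ref{conic}$(a)$. This contradicts \eqref{deg}.

\smallskip

\emph{Suppose that $R$ gives a smooth $\pr^1$-fibration $\psi\colon Y\to S$.} Then $S$ is a rational surface with $\rho_S\geq 4$, $\psi$ is a $\pr^1$-bundle, and no $\Gamma_i$ is a fiber. By \eqref{count}, for every irreducible curve $C\subset S$, the surface $\psi^{-1}(C)$ meets some $\Gamma_i$ which it does not contain. In particular $r\geq 1$. Taking $C=\psi(\Gamma_1)$, we find a fiber $\gamma$ meeting two of the $\Gamma_i$. It is trivial, so $\Delta\cdot\gamma=0$ and $\Delta$ is a union of fibers of $\psi$. All fibers meet $B$, hence $\Delta=\emptyset$. So $W=\pr_Y(\mathcal{E})$, with $c_1(\mathcal{E})\cdot\gamma$ even.

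Let $C\subset S$ be a smooth rational curve with $C^2<0$. A minimal section of $\psi^{-1}(C)\cong\F_a$ has degree $2+C^2-a$. If $a=0$, one of these sections meets a curve $\Gamma_i\not\subset\psi^{-1}(C)$, against Lemma \ref{conic}$(b)$. So $a\geq 1$ and the degree is $\leq 0$. By Lemma \ref{conic}$(a)$,$(b)$, the minimal section is one of the $\Gamma_i$ and has degree $0$. We denote it by $\Gamma_C$. Thus $C^2=-1$, $a=1$, and $c_1(\mathcal{E})\cdot\Gamma_C$ is odd.

Choose a ruling $S\to\pr^1$. Each reducible fiber consists of two $(-1)$-curves, so there are $\rho_S-2\geq 2$ of them. Take a section $C_0$ with $C_0^2<0$, and components $C_1,C_2$ of two different reducible fibers, both meeting $C_0$. The curves $\Gamma_{C_1}$ and $\Gamma_{C_2}$ meet $\psi^{-1}(C_0)\cong\F_1$ in two points, on different fibers and outside $\Gamma_{C_0}$. Through these points passes a smooth rational curve $\gamma'\equiv\Gamma_{C_0}+\gamma$. It has degree $2$ and meets $B$, so it is trivial by Lemma \ref{conic}$(c)$. But $c_1(\mathcal{E})\cdot\gamma'$ is odd, a contradiction.
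\end{proof}

\begin{lemma}\label{pair}
There is an exceptional bundle $E'$, transverse to $D$ and disjoint from $E$, such that
$$\dim\Ann(E)=\dim\Ann(E')=2\quad\text{and}\quad\Ann(D)\subseteq\Ann(E)+\Ann(E').$$
\end{lemma}

\begin{proof}
It suffices to find a model $W$, with $L$ trivial on $D_W$, and
\begin{equation}\label{good}
\text{a divisorial extremal ray $R$ of $W$ with $D_W\cdot R>0$ and $L\cdot R\neq 0$.}
\end{equation}
Indeed the contraction of $R$ is then finite on $D_W$, so it is the blow-up of a smooth surface by Rem.~\ref{contr}$(a)$. Its non-trivial fibers $f'$ have degree $1$ and do not lie in $A\subset D_W$, so they avoid $\Theta$ by \eqref{deg}. They give an exceptional bundle $E'\subset X$, transverse to $D$ and disjoint from $E$. Since $L\cdot f'\neq 0$, the lines $\Ann(D)\cap f^{\perp}$ and $\Ann(D)\cap f'^{\perp}$ span $\Ann(D)$. By Lemma \ref{bundle}$(a)$ they lie in $\Ann(E)$ and $\Ann(E')$ respectively. These spaces also contain $[E']$ and $[E]$ respectively, which are not in $\Ann(D)$. So both have dimension $2$.

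Assume that \eqref{good} never occurs. Choose the sign of $L$ so that $L$ is not pseudo-effective. Starting from $X_1$, flip $L$-negative small rays as long as there are any. These rays are $K$-negative by Lemma \ref{flips}, because the curves $\ell_i$ already created are $L$-positive. The flipped planes contain no $L$-trivial curve, so they avoid every divisor on which $L$ is trivial, in particular $D_1$. We reach a model $W$ with an $L$-negative extremal ray $R$ which is not small. No curve in $R$ lies in $D_W$.

If $D_W\cdot R=0$, the locus of $R$ is a divisor disjoint from $D_W$. Its class is then $tL$, with $t>0$ because it is negative on $R$. This contradicts the choice of $L$. So $D_W\cdot R>0$, and $R$ is of fiber type by our assumption. Its contraction $\ph\colon W\to Y$ is finite on $D_W$, hence a conic bundle; let $h$ be a fiber.

Let $G\subset X_1$ be any prime divisor on which $L$ is trivial, and write $G_W-sD_W\equiv\ph^*\alpha$ with $s\in\R$. For every curve $\eta\subset Y$ we have
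$$0=L\cdot(G_W-sD_W)\cdot\ph^*\eta=(L\cdot h)(\alpha\cdot\eta),$$
so $\alpha=0$. Therefore \emph{every prime divisor of $X_1$ on which $L$ is trivial is numerically a positive multiple of $D_1$.}

Now start again from $X_1$, and flip $D_1$-positive small rays as long as there are any. As before, they are $K$-negative. We reach a model $W$ with $D_W\cdot\ell_i<0$ for all $i$, and a $D_W$-positive extremal ray $R$ which is not small. By Lemma \ref{flips}, $L$ is trivial on $D_W$ and on the $\ell_i$. By Prop.~\ref{noconic}, $R$ is divisorial, so $L\cdot R=0$ by our assumption. Its locus $G$ has the same image as $G\cap D_W$ under the contraction. Hence $L$ is trivial on $G$, and by \eqref{pull} also on its transform in $X_1$. So $G$ is numerically a positive multiple of $D_W$, contradicting $G\cdot R<0<D_W\cdot R$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

We keep the assumptions $c_X=2$ and $\rho_X\geq 7$, and derive a contradiction.

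\begin{step}\label{s1}
There are exceptional bundles $E_0,E_1,E_2,E_1',E_2'$, with fibers $f_0,f_1,f_2,f_1',f_2'$, such that for $i=1,2$:
\begin{enumerate}[$(a)$]
\item $E_0$ and $E_i$ are transverse to each other, and $E_i'$ is transverse to $E_i$;
\item $E_1\cap E_2=\emptyset$, $E_0\cap E_i'=\emptyset$, and $E_i'\cdot f_i>0$;
\item $\Ann(E_0)\subseteq\Ann(E_1)+\Ann(E_2)$.
\end{enumerate}
\end{step}

\begin{proof}[Proof of step \ref{s1}]
Since $c_X=2$, Prop.~\ref{start} and Lemma \ref{pair} give an exceptional bundle $E_0$ with $\dim\Ann(E_0)=2$. Applied to $D=E_0$, they give disjoint bundles $E_1,E_2$ transverse to $E_0$, satisfying $(c)$ and $\dim\Ann(E_i)=2$. By Lemma \ref{bundle}$(b)$, both are positive on $f_0$. As $[E_{3-i}]\in\Ann(E_i)$, we get $[f_0]\notin\N(E_i,X)$, so $E_0$ is transverse to $E_i$. Lemma \ref{pair} with $(D,E)=(E_i,E_0)$ now gives $E_i'$, and $E_i'\cdot f_i>0$ by Lemma \ref{bundle}$(b)$.
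\end{proof}

By Lemma \ref{bundle}$(c)$, $-K_X+E_1+E_2$ is nef, and the only extremal rays on which it vanishes are those of $f_1$ and $f_2$. It defines a map $\sigma\colon X\to X_2$ onto a smooth Fano $4$-fold, blowing down $E_1,E_2$ to disjoint surfaces $A_1,A_2$. As in \eqref{deg}, a curve which meets $A_1\cup A_2$ and is not contained in it has degree $\geq 2$.

Let $\ph\colon X_2\to Y$ contract an extremal ray on which $\sigma(E_0)$ is positive. Since $\rho_X-\rho_Y=3$, \eqref{five} gives $\dim\N(\ph\sigma(G),Y)\geq 2$, and hence $\dim\ph\sigma(G)\geq 2$, for every prime divisor $G\subset X$. Thus $\dim Y\geq 3$, $\ph$ is generically finite on $A_1$ and on $A_2$, and $\ph$ sends no divisor to a curve or a point.

\begin{step}
The contraction $\ph$ is not birational.
\end{step}

\noindent Suppose that $\ph$ is small. The planes in $\Exc(\ph)$ differ from $A_1,A_2$, and their lines have degree $1$. So they are disjoint from $A_1\cup A_2$. Each of them meets $\sigma(E_0)$ in at least a curve, which lifts to a curve $C\subset E_0$ disjoint from $E_1\cup E_2$. In particular $C$ is not a fiber of $E_0$. Pull back the bundle $E_0$ to the normalization of $C$. On this ruled surface, the section $C$ and the curves cut by $E_1$ and $E_2$ are pairwise disjoint, hence numerically proportional. So $\ph\sigma$ contracts a curve in $E_0\cap E_1$. This curve is not a fiber of $E_1$, by transversality. Its image thus lies in $A_1\cap\Exc(\ph)$, which is empty, a contradiction.

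Suppose that $\ph$ is divisorial, and let $G\subset X$ be the transform of $\Exc(\ph)$. A general non-trivial fiber has degree $1$, so it avoids $A_1\cup A_2$. It lifts to a curve $c$ with
$$G\cdot c=-1,\qquad E_1\cdot c=E_2\cdot c=0,\qquad E_0\cdot c>0.$$
If $G$ meets $E_i$ for some $i\in\{1,2\}$, then a deformation $c'$ of $c$ meets $E_i$, and so lies in it. Pull back the bundle $E_i$ to the normalization of $c'$. On this Hirzebruch surface $-K_X$ is ample, and has degree $1$ on the fibers and on the section $c'$. So these two curves span its cone of curves. Hence $E_0$ meets every curve of the surface, including the one cut by $E_i'$. This contradicts $E_0\cap E_i'=\emptyset$.

Therefore $E_1,E_2,G$ are pairwise disjoint. Intersecting with $f_1,f_2,c$ shows that their classes are independent. By \eqref{five}, $\Ann(E_i)$ is spanned by $[E_{3-i}]$ and $[G]$. By step \ref{s1}$(b)$,$(c)$ we can then write
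$$E_1'\equiv a_1E_1+a_2E_2+bG.$$
The curves $f_1,f_2,c$ meet $E_0$, so they do not lie in $E_1'$. Intersecting with them gives $a_1,a_2,b\leq 0$, which is impossible for a prime divisor.

\begin{step}
The contraction $\ph$ is not of fiber type.
\end{step}

\noindent Otherwise $\dim Y=3$. Let $h\subset X$ be a general fiber of $\ph\sigma$, and let $i\in\{1,2\}$. Over a general point of the surface $\ph(A_i)$, the fiber of $\ph$ has dimension $1$. It is a conic which meets $A_i$ and has no component in $A_1\cup A_2$. So it is smooth, and its transform $g_i\subset X$ satisfies
$$\deg g_i=1,\qquad E_i\cdot g_i=1,\qquad E_{3-i}\cdot g_i=0,\qquad g_i\equiv h-f_i.$$
These curves and their limits cover a prime divisor $G_i\neq E_i$ which does not dominate $Y$. Each of them meets $E_i$, so it does not lie in $E_{3-i}$, and hence is disjoint from it. Thus $G_i\cap E_{3-i}=\emptyset$.

The classes $[E_i]$ and $[G_i]$ are independent, because $E_i\cdot f_i<0\leq G_i\cdot f_i$. So they span $\Ann(E_{3-i})$, and both vanish on $h$. By step \ref{s1}$(c)$ we get
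$$[h]\in\N(E_1,X)\cap\N(E_2,X)\subseteq\N(E_0,X).$$
Then $E_1'\cdot h=0$, and $E_1'\cdot g_1=-E_1'\cdot f_1<0$. So $(-K_X+E_1')\cdot g_1\leq 0$, and Lemma \ref{bundle}$(c)$ gives $f_1'\equiv g_1\equiv h-f_1$. This class lies in $\N(E_1,X)$, although $E_1'$ is transverse to $E_1$.

This contradiction proves Th.~\ref{main}, and with it Th.~\ref{old}. \qed

\end{document}
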